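\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\RC}{\mathrm C}
\newcommand{\RU}{\mathrm U}
\newcommand{\RT}{\mathrm T}
\newcommand{\RX}{\mathrm X}
\newcommand{\q}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathbf i}
\newcommand{\wh}{\widehat}
\newcommand{\pt}{\mathbin{\widehat\otimes_\pi}}
\newcommand{\ind}{\mathbin{\widehat\otimes_{\mathrm i}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thmd}{Theorem}[section]
\newtheorem{prpd}[thmd]{Proposition}
\newtheorem{lemd}[thmd]{Lemma}
\newtheorem{cord}[thmd]{Corollary}
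\theoremstyle{definition}
\newtheorem{dfn}[thmd]{Definition}
\newtheorem{exampled}[thmd]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Lie pairs and tame Hopf algebras]{Lie pairs of arbitrary dimension and tame Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Sun and Wang proved that Lie pairs correspond to formal Lie groups, and to those topological Hopf algebras that are function algebras of formal manifolds. We remove two hypotheses from their theorem. The Lie algebra may have any dimension, and the Hopf algebra need not be known to come from a manifold: five intrinsic conditions suffice, none of which can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Chen, Sun and Wang \cite[Theorem 1.11]{CSW2}, Lie pairs, Hopf formal coalgebras and formal Lie groups form equivalent categories, which are opposite to the category of Hopf formal algebras. There the Lie algebras are finite-dimensional, and the Hopf algebras are required by definition to come from formal manifolds. In this paper, we prove an equivalence that needs neither assumption (see Theorem \ref{thm:main}).

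\subsection{Generalized Lie pairs}
Lie groups are real, finite-dimensional and Hausdorff, with any number of components. For a Lie group $L$, write $\Lie(L)$ for its Lie algebra and $\fl$ for the complexification. A representation of $L$ on a complex vector space is called \textbf{smooth} if every orbit map is, locally on $L$, a smooth map into a finite-dimensional subspace.

\begin{dfn}
A \textbf{generalized Lie pair} $(\q,L)$ consists of a complex Lie algebra $\q$ of arbitrary dimension, a Lie group $L$, a smooth representation $\Ad$ of $L$ on $\q$ by automorphisms, and an injective homomorphism $\iota:\fl\to\q$, such that
\begin{itemize}
\item $\iota$ intertwines the adjoint representation of $L$ with $\Ad$; and
\item $\frac{d}{dt}\big|_{t=0}\Ad_{\exp(t\tau)}\eta=[\iota(\tau),\eta]$ for all $\tau\in\Lie(L)$ and $\eta\in\q$.
\end{itemize}
A homomorphism $(\q_1,L_1)\to(\q_2,L_2)$ is a pair of homomorphisms $\q_1\to\q_2$ and $L_1\to L_2$ that is compatible with $\Ad$ and $\iota$.
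\end{dfn}

The Lie pairs of \cite{CSW2} are those with $\dim\q<\infty$. Two further examples are the loop pair $(\fl[t,t^{-1}],L)$, and the Lie algebra of polynomial vector fields on $\C^n$ paired with $\mathrm{GL}_n(\R)$.

\subsection{Generalized formal Lie groups}
For a smooth manifold $N$ and a set $I$, let $N^{(I)}$ denote $N$ with the sheaf
\[
U\mapsto \RC^\infty(U)[[y_I]]:=\prod_\nu \RC^\infty(U)\,y^\nu .
\]
Here functions are complex-valued, $y^\nu$ runs over the monomials in variables $y_i$ ($i\in I$), and the product carries the product topology. By a sheaf of topological algebras we mean a sheaf $\CO$ of $\C$-algebras with locally convex topologies such that, for each open cover of an open set $U$, the topology of $\CO(U)$ is the initial topology for the restriction maps.

\begin{dfn}
A \textbf{generalized formal manifold} is a paracompact Hausdorff space $M$ with a sheaf $\CO_M$ of topological algebras, which is locally isomorphic to spaces of the form $(\R^n)^{(I)}$. Morphisms are the morphisms of locally ringed spaces over $\C$ that are continuous on sections. A \textbf{generalized formal Lie group} is a group object in this category.
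\end{dfn}

The required products are constructed in Proposition \ref{prop:cat}. Allowing only finite sets $I$ gives the formal manifolds and formal Lie groups of \cite{CSW1,CSW2}. These form full subcategories, since the topologies are then canonical and morphisms are automatically continuous (see \cite[Section 4 and Theorem 1.8]{CSW1}).

We write $\pt$ and $\ind$ for the completed projective and inductive tensor products. A (Hopf) $\pt$-algebra is a (Hopf) algebra object among complete Hausdorff locally convex spaces with the tensor product $\pt$, and similarly for $\ind$ (see \cite[Appendix A]{CSW2}). Algebras and their homomorphisms are unital, and morphisms of topological Hopf algebras are continuous. Put $\CO(M):=\CO_M(M)$. Its strong dual $\CO(M)'$ is an $\ind$-coalgebra by Proposition \ref{prop:cat}.

\begin{dfn}
A \textbf{generalized Hopf formal coalgebra} is a Hopf $\ind$-algebra whose underlying $\ind$-coalgebra is isomorphic to $\CO(M)'$ for some generalized formal manifold $M$.
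\end{dfn}

\subsection{Tame Hopf algebras}
In \cite{CSW2}, a \textbf{Hopf formal algebra} is a Hopf $\pt$-algebra whose underlying topological algebra is $\CO(M)$ for some formal manifold $M$. We replace this requirement by conditions that mention no manifold.

Let $A$ be a commutative $\pt$-algebra. We use the following terms.
\begin{itemize}
\item The \textbf{spectrum} $\RX(A)$ is the set of continuous characters of $A$, with the weak* topology. For $h\in A$, define $\wh h:\RX(A)\to\C$ by $\wh h(\chi):=\chi(h)$.
\item A \textbf{tangent vector} at $\chi\in\RX(A)$ is a continuous linear functional $\eta$ with $\eta(h_1h_2)=\chi(h_1)\eta(h_2)+\eta(h_1)\chi(h_2)$. These form a vector space $\RT_\chi(A)$.
\item A \textbf{Banach point} of $A$ is a continuous homomorphism from $A$ to a commutative Banach algebra.
\item $A$ is \textbf{locally m-convex} if its topology is defined by submultiplicative seminorms. In this case, $x\in A$ is called \textbf{tempered} if, for every continuous seminorm $p$, the function $t\mapsto p(\exp(\ii tx))$ on $\R$ is bounded by a polynomial. Here $\ii:=\sqrt{-1}$.
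\end{itemize}

\begin{dfn}\label{def:tame}
Let $H$ be a commutative Hopf $\pt$-algebra with counit $e$ and augmentation ideal $\m:=\ker e$. We call $H$ a \textbf{tame Hopf algebra} if it is barrelled and locally m-convex, and
\begin{itemize}
\item[(T1)] $\RX(H)$ is locally compact;
\item[(T2)] for every Banach point $\alpha:H\to B$, the ideal $\alpha(\m)B$ of $B$ is finitely generated;
\item[(T3)] no nonzero element of $\RT_e(H)$ vanishes on all tempered elements.
\end{itemize}
\end{dfn}

Generation of ideals is always meant algebraically. Note that (T2) and (T3) both hold if $\m$ is generated by finitely many tempered elements. Nothing is assumed about nuclearity, partitions of unity, generators of $H$, or the dimension of $\RX(H)$.

\subsection{The equivalence theorem}
Our main result is the following.

\begin{thmd}\label{thm:main}
\noindent (a) There are equivalences between
\begin{enumerate}
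\item the category of generalized Lie pairs;
\item the category of generalized Hopf formal coalgebras;
\item the opposite of the category of tame Hopf algebras; and
\item the category of generalized formal Lie groups.
\end{enumerate}
They send a group $G$ to $\CO(G)'$ and to $\CO(G)$, and a tame Hopf algebra $H$ to the pair $(\RT_e(H),\RX(H))$.

\noindent (b) Let $(\q,L)$, $H$ and $G$ correspond to each other. Then
\[
H\cong\Hom_{\RU(\fl)}(\RU(\q),\RC^\infty(L))
\]
as Hopf $\pt$-algebras, and $G\cong L^{(I)}$ as generalized formal manifolds, where $I$ indexes a basis of $\q/\iota(\fl)$.

\noindent (c) In the situation of (b), $\q$ is finite-dimensional if and only if $G$ is a formal Lie group, if and only if $\m$ is finitely generated.
\end{thmd}

Restricting to the objects in (c) gives \cite[Theorem 1.11]{CSW2}, which is not used in our proof. Theorem \ref{thm:main} says more even for these objects, as the next two corollaries show.

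\begin{cord}\label{cor:char}
A Hopf $\pt$-algebra $H$ is a Hopf formal algebra if and only if it is commutative, barrelled and locally m-convex, its spectrum is locally compact, and its augmentation ideal is generated by finitely many tempered elements. It is isomorphic to $\RC^\infty(L)$ for a Lie group $L$ if and only if, in addition, its continuous characters separate its elements.
\end{cord}

\begin{cord}\label{cor:cartier}
Let $H$ be a Hopf $\pt$-algebra that is isomorphic, as a topological algebra, to $\CO(M)/J$ for a generalized formal manifold $M$ and an arbitrary closed ideal $J$. Then $H\cong\CO(G)$ for a generalized formal Lie group $G$. If $M$ is a formal manifold, then $G$ is a formal Lie group.
\end{cord}

Corollary \ref{cor:cartier} is an analogue of Cartier's theorem that algebraic group schemes in characteristic zero are smooth.

Several earlier results lie close to these. For trivial $L$, the equivalence of (1), (2) and (4) is the theorem of Cartier and Milnor--Moore \cite{MM}. The formula in (b) follows Koszul's description of Lie supergroups \cite{Ko}. See \cite{KS} for graded variants of the correspondence, and \cite[Section 3]{CSW3} for explicit models when $\dim\q<\infty$. Groups in the category of differentiable spaces are studied in \cite{Sp} and \cite[Chapter 11]{NS}, and we claim no novelty for the case of Corollary \ref{cor:cartier} that comes from real differentiable algebras. Farkas \cite{F} characterized the algebras of smooth functions on compact Lie groups among $\RC^\infty$-Hopf algebras. Aristov identified commutative holomorphically finitely generated Hopf algebras with Stein groups \cite{A1}, and introduced finitely $\RC^\infty$-generated Hopf algebras \cite{A2}. Our tempered elements are the elements of polynomial growth of \cite{A2}, a notion that goes back to operator theory \cite{CF}. The works \cite{Sp,NS,F,A1,A2} start from a local model, a presentation, or a $\RC^\infty$-ring structure on the whole algebra. To our knowledge, a criterion like Corollary \ref{cor:char} was not known even for $\RC^\infty(L)$. The idea that finite generation of a single maximal ideal produces geometric structure is due to Gleason \cite{Gl}.

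The paper is arranged as follows. Section 2 contains three lemmas on commutative topological algebras, and Section 3 treats generalized formal manifolds. Section 4 attaches a generalized Lie pair to a tame Hopf algebra, and Section 5 goes in the other direction. The main step is in Section 6, where a tame Hopf algebra is recovered from its pair by writing each Banach point as the product of a point of the Lie group and a nilpotent point. Section 7 completes the proofs. Appendix A shows that none of the five conditions in Definition \ref{def:tame} can be omitted.

\section{Tempered elements and Banach points}

In this section, $A$ is a commutative locally m-convex $\pt$-algebra. For a continuous submultiplicative seminorm $p$, let $A_p$ be the Banach algebra obtained by completing $A/\ker p$. Then $A=\varprojlim A_p$, and $\RX(A)$ is the union of the compact sets $\RX(A_p)$.

\subsection{Smooth functional calculus}
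The first lemma is classical (cf.\ \cite{CF}), part (c) being the Gelfand--Hille theorem. We include a short proof.

\begin{lemd}\label{lem:calc}
Let $x=(x_1,\dots,x_n)$ be a tuple of tempered elements of $A$.

\noindent (a) The map $\wh x:=(\wh x_1,\dots,\wh x_n)$ takes values in $\R^n$. There is a unique continuous homomorphism $\RC^\infty(\R^n)\to A$, $\phi\mapsto\phi(x)$, that sends the coordinates to $x_1,\dots,x_n$. It commutes with continuous homomorphisms, and
\[
\chi(\phi(x))=\phi(\wh x(\chi)),\qquad \eta(\phi(x))=\sum_j(\partial_j\phi)(\wh x(\chi))\,\eta(x_j)
\]
for all $\chi\in\RX(A)$ and $\eta\in\RT_\chi(A)$.

\noindent (b) If $A$ is a Banach algebra and $\phi$ vanishes near $\wh x(\RX(A))$, then $\phi(x)=0$.

\noindent (c) If $A$ is a Banach algebra, then every tempered element of its radical is nilpotent.
\end{lemd}

\begin{proof}
(a) The number $\chi(x_j)$ is real because $|\exp(\ii t\chi(x_j))|$ is polynomially bounded. Polynomials are dense in $\RC^\infty(\R^n)$, which gives all remaining assertions except existence. By uniqueness, and since $\RC^\infty(\R^n)$ is the $n$-th $\pt$-power of $\RC^\infty(\R)$, we may assume that $A$ is a Banach algebra and $n=1$. After rescaling, the spectrum of $x$ lies in $(-1,1)$.

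For a smooth periodic function $\psi(t)=\sum_k c_k\exp(\ii kt)$, put $\theta(\psi):=\sum_k c_k\exp(\ii kx)$. As $x$ is tempered, $\theta$ is a continuous homomorphism, and $\chi(\theta(\psi))=\psi(\chi(x))$. If $\psi$ vanishes on $[-1,1]$, choose a periodic $\psi'$ that equals $1$ on the spectrum of $x$ and satisfies $\psi\psi'=0$. Then $\theta(\psi')$ is invertible, so $\theta(\psi)=0$. We therefore obtain a continuous homomorphism $\RC^\infty(\R)\to A$ by sending $\phi$ to $\theta(\psi)$, for any periodic $\psi$ that agrees with $\phi$ on $[-1,1]$. Let $x+z$ be the image of the coordinate. Then $z$ lies in the radical and $\exp(\ii(x+z))=\exp(\ii x)$. Since $\exp(\ii z)-1$ is the product of $z$ and an invertible element, $z=0$.

(b) Choose $\phi'$ equal to $1$ on $\wh x(\RX(A))$ with $\phi\phi'=0$, and note that $\phi'(x)$ is invertible.

(c) Let $x$ be such an element. The map $\phi\mapsto\phi(x)$ is bounded by a $\RC^N$-seminorm for some $N$. Let $\rho\in\RC^\infty_c(\R)$ equal $1$ near $0$. By (b), the function $t^{N+1}\rho(t/\delta)$ is sent to $x^{N+1}$ for all $\delta>0$. It tends to $0$ in $\RC^N$ as $\delta\to0$.
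\end{proof}

\begin{lemd}\label{lem:bump}
Let $x$ be a finite tuple of tempered elements such that $\wh x$ is injective on a compact neighborhood $W$ of a point $a\in\RX(A)$. Then there is a tempered element $z\in A$ such that $\wh z(a)=1$ and $\wh z$ vanishes outside $W$.
\end{lemd}

\begin{proof}
Choose a closed ball $D$ centered at $\wh x(a)$ that misses the compact set $\wh x(\partial W)$. Then $W\cap\wh x^{-1}(D)$ is open and closed in $\wh x^{-1}(D)$. Let $J_p$ be the closed ideal of $A_p$ generated by the elements $\psi(x)$ with $\psi|_D=0$. The spectrum of $A_p/J_p$ is $\RX(A_p)\cap\wh x^{-1}(D)$. By Shilov's idempotent theorem \cite[\S21]{BD}, there is a unique idempotent $c_p\in A_p/J_p$ such that $\wh{c_p}$ is the indicator function of $W$ on this spectrum.

If $\phi$ is smooth and supported in $D$, then $\phi(x)J_p=0$, so $\zeta_p(\phi):=\phi(x)c_p$ is a well-defined element of $A_p$. The map $\zeta_p$ is linear, continuous and multiplicative. By the uniqueness of $c_p$, these maps are compatible as $p$ varies, and they define a map $\zeta$ into $A$ with the same properties. Take a real $\phi$ with $\phi(\wh x(a))=1$, and put $z:=\zeta(\phi)$. Then $\wh z$ equals $\phi\circ\wh x$ on $W$ and vanishes elsewhere. It is tempered because $\exp(\ii tz)=1+\zeta(\exp(\ii t\phi)-1)$.
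\end{proof}

\subsection{Division with estimates}

\begin{lemd}\label{lem:div}
Assume that $A$ is barrelled. Let $\m$ be the kernel of a continuous character, and let $\alpha:A\to B$ be a Banach point such that $\alpha(\m)B$ is finitely generated. Then there are $f_1,\dots,f_r\in\m$ and a continuous seminorm $p$ on $A$ such that, for every $h\in\m$,
\[
\alpha(h)=\sum_{j=1}^r b_j\,\alpha(f_j)\quad\text{for some $b_j\in B$ with }\sum_{j=1}^r\|b_j\|\le p(h).
\]
\end{lemd}

\begin{proof}
We may choose generators of the form $\alpha(f_1),\dots,\alpha(f_r)$ with $f_j\in\m$. They give a continuous injection $B^r/Z\to B$ with image $\alpha(\m)B$, where $Z$ is the closed subspace of relations. The map $\alpha|_\m$ lifts to a linear map $\m\to B^r/Z$ with closed graph. The space $\m$ is barrelled, being complemented in $A$, and $B^r/Z$ is a Banach space. Hence the lift is continuous \cite[IV.8.5]{Sc}. Take for $p$ twice its norm, extended to $A=\C\oplus\m$ through the projection onto $\m$.
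\end{proof}

\section{Generalized formal manifolds}

The arguments in this section adapt those for formal manifolds in \cite{CSW1}. We give them because $I$ may now be infinite.

\subsection{Function algebras}
Let $M$ be a generalized formal manifold. A \textbf{chart} is an open subset isomorphic to $N^{(I)}$ with $N$ open in some $\R^n$. The value of a section at a point is, in a chart, the value of its constant term. A section with nowhere vanishing values is invertible, by the geometric series.

Bump functions in charts extend by zero. Dividing a suitable locally finite family of them by its sum, we obtain a locally finite partition of unity $\{\rho_a\}$, with $\rho_a$ compactly supported in a chart $U_a$. The maps
\begin{equation}\label{eq:rs}
r_M:\CO(M)\to\prod_a\CO(U_a)\quad\text{and}\quad s_M:\prod_a\CO(U_a)\to\CO(M),
\end{equation}
given by restriction and by $(f_a)\mapsto\sum_a\rho_af_a$, are continuous, and $s_Mr_M=\id$.

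\begin{prpd}\label{prop:OM}
\noindent (a) The algebra $\CO(M)$ is complete, barrelled, reflexive and locally m-convex.

\noindent (b) Evaluation is a homeomorphism $M\to\RX(\CO(M))$.

\noindent (c) The tempered elements span a dense subspace of $\CO(M)$.

\noindent (d) Let $\m_b$ be the ideal of sections with value $0$ at $b\in M$. Then $\alpha(\m_b)B$ is finitely generated for every Banach point $\alpha:\CO(M)\to B$. If $M$ is a formal manifold, then $\m_b$ is generated by finitely many tempered elements.
\end{prpd}

\begin{proof}
(a) By \eqref{eq:rs}, $\CO(M)$ is complemented in a product of nuclear Fr\'echet spaces, which gives the first three properties. In a chart, the topology is defined by the submultiplicative seminorms
\[
\sum_\nu f_\nu y^\nu\mapsto\sum_{\nu\in\Sigma}\ \sum_{|\kappa|\le k}\frac1{\kappa!}\sup_K|\partial^\kappa f_\nu|,
\]
where $K$ is compact and $\Sigma$ is a finite set of monomials closed under taking divisors.

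(b) Let $\chi$ be a continuous character. Since $\sum_a\rho_a$ converges to $1$, we have $\chi(\rho)\ne0$ for some $\rho$ with compact support $K$. Suppose that $\chi$ is not the evaluation at any point of $K$. For each $b\in K$, the ideal $\ker\chi$ then contains an element with nonzero value at $b$, and hence an element $f_b$ equal to $1$ near $b$. Some finite product of the elements $1-f_b$ annihilates $\rho$, while $\chi$ sends it to $1$. This is a contradiction. Thus evaluation is a continuous surjection, and bump functions show that it is injective and open.

(c) Let $U$ be a chart and let $\phi\in\RC^\infty_c(U)$ be real. Each derivative of each coefficient of $\exp(\ii t\phi y^\nu)$ is bounded by a polynomial in $t$, so the extension by zero of $\phi y^\nu$ is tempered. The closed span of such elements contains every $\rho_af$, and hence every $f\in\CO(M)$.

(d) Take a chart $U=(\R^n)^{(I)}$ centered at $b$, with coordinates $t_1,\dots,t_n$, and a real $\rho\in\RC^\infty_c(U)$ equal to $1$ near $b$. The continuous map $\CO(U)\to B$, $f\mapsto\alpha(\rho f)$, depends on only finitely many coefficients of $f$. Let $I_0\subset I$ be a finite set that contains all variables occurring in the corresponding monomials. For $f\in\m_b$, Hadamard's lemma gives
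\[
f|_U=\sum_jt_ju_j+\sum_{i\in I_0}y_iv_i+w,
\]
where $w$ has no constant term and involves no $y_i$ with $i\in I_0$. Therefore
\[
f=(1-\rho^2)f+\sum_j(\rho t_j)(\rho u_j)+\sum_{i\in I_0}(\rho y_i)(\rho v_i)+\rho^2w,
\]
and $\alpha(\rho^2w)=0$. So the images of the tempered elements $1-\rho^2$, $\rho t_j$ and $\rho y_i$ ($i\in I_0$) of $\m_b$ generate $\alpha(\m_b)B$. If $I$ is finite, take $I_0=I$, so that $w=0$.
\end{proof}

\subsection{Morphisms, products and duals}

\begin{prpd}\label{prop:cat}
\noindent (a) The contravariant functor $M\mapsto\CO(M)$ from generalized formal manifolds to $\pt$-algebras is fully faithful.

\noindent (b) Finite products exist, and $\CO(M\times N)=\CO(M)\pt\CO(N)$.

\noindent (c) For the strong duals, $\CO(M\times N)'=\CO(M)'\ind\CO(N)'$.
\end{prpd}

\begin{proof}
(a) A continuous homomorphism $\theta:\CO(N)\to\CO(M)$ induces a continuous map $\varphi:M\to N$ by Proposition \ref{prop:OM} (b). Suppose that $f$ vanishes near $\varphi(b)$. Then $\rho f=0$ for some $\rho$ with value $1$ at $\varphi(b)$. As $\theta(\rho)$ is invertible near $b$, $\theta(f)$ vanishes near $b$. For a local section $f$ at $\varphi(b)$, we may thus define $\varphi^*f$ near $b$ as $\theta(\rho f)$, where $\rho$ equals $1$ near $\varphi(b)$ and is supported in the domain of $f$. This defines a morphism that induces $\theta$, and any such morphism is given by the same formula.

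(b) The functor $\pt$ commutes with products \cite[Chapter I, \S1]{Gr}, and $\RC^\infty(U)\pt\RC^\infty(V)=\RC^\infty(U\times V)$ (see \cite[Theorem 51.6]{Tr}). Hence
\begin{equation}\label{eq:tensor}
\RC^\infty(U)[[y_I]]\pt\RC^\infty(V)[[y_J]]=\RC^\infty(U\times V)[[y_{I\sqcup J}]].
\end{equation}
Consider the presheaf $U\times V\mapsto\CO(U)\pt\CO(V)$ on the basis of products of charts. By \eqref{eq:tensor}, it agrees with a model sheaf inside each such product. It therefore extends to a sheaf that makes $M\times N$ a generalized formal manifold.

Form \eqref{eq:rs} for $M$, for $N$, and for $M\times N$ with the product partition of unity. The idempotents $(r_Ms_M)\otimes(r_Ns_N)$ and $r_{M\times N}s_{M\times N}$ on $\prod_{a,a'}\CO(U_a\times V_{a'})$ agree on elementary tensors, so they are equal. Their images are $\CO(M)\pt\CO(N)$ and $\CO(M\times N)$. Since $\pt$ is the coproduct of commutative $\pt$-algebras, (a) shows that $M\times N$ is a product. The point with structure sheaf $\C$ is a final object.

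(c) The identity $(E\pt F)'=E'\ind F'$ holds for nuclear Fr\'echet spaces \cite[Theorem 41.1 and Proposition 50.7]{Tr}. It extends to products of such spaces, because the strong dual of a product is the direct sum of the strong duals and $\ind$ commutes with direct sums. It then passes to complemented subspaces.
\end{proof}

\section{Generalized Lie pairs associated to tame Hopf algebras}\label{sec:pair}

\subsection{Convolution}
Let $H$ be a tame Hopf algebra with comultiplication $\Delta$ and antipode $S$. Put
\[
L:=\RX(H)\quad\text{and}\quad\q:=\RT_e(H).
\]
In this section, the dual $H'$ carries the weak* topology. It is an associative algebra with unit $e$ under $\lambda\mu:=(\lambda\otimes\mu)\circ\Delta$. The continuous operators $R_\lambda:=(\id\otimes\lambda)\circ\Delta$ on $H$ satisfy
\[
\mu\circ R_\lambda=\mu\lambda\quad\text{and}\quad R_\lambda R_\mu=R_{\lambda\mu}.
\]
The set $L$ is a group, with $g^{-1}=g\circ S$. The operator $R_g$ is an algebra automorphism for $g\in L$, and $R_\eta$ is a derivation for $\eta\in\q$. Consequently, $\q$ is a Lie algebra under the commutator, and $L$ acts on it by the automorphisms $\Ad_g\eta:=g\eta g^{-1}$.

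If $E_1,E_2\subset H'$ are equicontinuous, then the functionals $\lambda\otimes\mu$ ($\lambda\in E_1$, $\mu\in E_2$) are equicontinuous on $H\pt H$, in which $H\otimes H$ is dense. It follows that
\begin{equation}\label{eq:equi}
\text{$E_1E_2$ is equicontinuous, and the product $E_1\times E_2\to H'$ is continuous.}
\end{equation}
Since $H$ is barrelled, compact subsets of $L$ are equicontinuous. By (T1) and \eqref{eq:equi}, $L$ is a locally compact Hausdorff group.

\begin{prpd}\label{prop:pair}
The group $L$ is a Lie group, and $\wh h$ is smooth for every $h\in H$. The formula
\begin{equation}\label{eq:iota}
\la\iota(\tau),h\ra:=\frac{d}{dt}\Big|_{t=0}\wh h(\exp(t\tau))\qquad(\tau\in\Lie(L))
\end{equation}
defines a map whose complex linear extension makes $(\q,L)$ a generalized Lie pair. This pair is contravariantly functorial in $H$.
\end{prpd}

We prove the proposition through three lemmas.

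\subsection{The Lie structure of the spectrum}
Fix a compact neighborhood $K$ of $e$ in $L$. Apply Lemma \ref{lem:div} to the Banach point $H\to\RC(K)$, $h\mapsto\wh h|_K$, where $\RC(K)$ has the supremum norm. With the resulting $f_1,\dots,f_r\in\m$ (we may take $r\geq1$), put
\[
|g|:=\max_j|\wh f_j(g)|\qquad(g\in L).
\]
Then $|\la g-e,h\ra|\le p(h-e(h))\,|g|$ for $g\in K$ and $h\in H$. Thus $|g|>0$ on $K\setminus\{e\}$, and
\begin{equation}\label{eq:lip}
\text{the set $\{(g-e)/|g| : g\in K\setminus\{e\}\}$ is equicontinuous.}
\end{equation}
Note that $\wh f_j(g^2)-2\wh f_j(g)=\la(g-e)^2,f_j\ra$. By \eqref{eq:equi} and \eqref{eq:lip}, there is $C>0$ such that
\begin{equation}\label{eq:square}
(2-C|g|)\,|g|\le|g^2|\le(2+C|g|)\,|g|\qquad(g\in K).
\end{equation}

\begin{lemd}\label{lem:Lie}
The group $L$ is a Lie group. For every nonzero $\tau\in\Lie(L)$, there are $T,c_1,c_2>0$ such that $\exp(t\tau)\in K$ and
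\[
c_1|t|\le|\exp(t\tau)|\le c_2|t|\qquad\text{for }|t|\le T.
\]
\end{lemd}

\begin{proof}
On the neighborhood $V:=\{g\in K: C|g|\le1/2\}$ of $e$, we have $|g^2|\ge\frac32|g|$. So $V$ contains no nontrivial subgroup. By the Gleason--Yamabe theorem, a locally compact Hausdorff group with such a neighborhood is a Lie group (see \cite{MZ}).

Write $g_t:=\exp(t\tau)$, and choose $T$ such that $g_t\in V\setminus\{e\}$ for $0<|t|\le T$. For $T/2\le|t|\le T$, put $a_k:=|g_{t/2^k}|$. Then $Ca_k\le\frac12(\frac23)^k$, and \eqref{eq:square} gives
\[
\Big|\frac{a_{k-1}}{2a_k}-1\Big|\le\frac14\Big(\frac23\Big)^k\qquad(k\ge1).
\]
Taking products, we see that $2^ka_k/a_0$ lies between two positive absolute constants. By compactness, $a_0$ is bounded above and away from $0$, uniformly in $t$. The estimate follows.
\end{proof}

Let $\tilde\tau$ denote the left invariant vector field of $\tau\in\fl$. We use the following standard fact. Let $\mathcal F$ be a family of continuous functions on $L$. Suppose that, for each $\tau\in\Lie(L)$, the derivative of each member along the flow of $\tilde\tau$ exists everywhere and belongs to $\mathcal F$. Then all members are smooth, because all their distributional derivatives are continuous.

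\begin{lemd}\label{lem:smooth}
Every $\wh h$ is smooth, and \eqref{eq:iota} defines an injective $L$-equivariant homomorphism $\iota:\fl\to\q$ such that
\begin{equation}\label{eq:R}
\tilde\tau\,\wh h=(R_{\iota(\tau)}h)^\wedge\qquad(\tau\in\fl,\ h\in H).
\end{equation}
\end{lemd}

\begin{proof}
Let $\tau\in\Lie(L)$ be nonzero, and put $g_t:=\exp(t\tau)$ and $D_t:=(g_t-e)/t$ for $0<|t|\le T$. By \eqref{eq:lip} and Lemma \ref{lem:Lie}, the family $\{D_t\}$ is equicontinuous. The $k$-th difference quotient with step $t$ of the continuous function $s\mapsto\wh h(g_s)$ equals $\la g_sD_t^k,h\ra$. By \eqref{eq:equi}, it is bounded uniformly in $t$ and locally uniformly in $s$. Hence all distributional derivatives of this function are locally bounded, and it is smooth.

Therefore $\iota(\tau)=\lim_{t\to0}D_t$ exists pointwise on $H$. It is continuous by equicontinuity, and it satisfies the Leibniz rule, so it lies in $\q$. It is nonzero because $\max_j|\la D_t,f_j\ra|\ge c_1$. Moreover,
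\[
\frac{d}{dt}\Big|_{t=0}\wh h(gg_t)=\la g\,\iota(\tau),h\ra=(R_{\iota(\tau)}h)^\wedge(g).
\]
By the fact above, all $\wh h$ are smooth. In particular, $\iota$ is real linear, and \eqref{eq:R} holds for its complex linear extension. Applying \eqref{eq:R} twice and evaluating at $e$ shows that $\iota$ preserves brackets. Differentiating $gg_tg^{-1}$ shows that it is equivariant.

Finally, suppose that $\iota(\tau_1)+\ii\,\iota(\tau_2)=0$ with $\tau_1,\tau_2\in\Lie(L)$. For tempered $x$, the function $\wh x$ is real, so the numbers $\la\iota(\tau_1),x\ra$ and $\la\iota(\tau_2),x\ra$ are real and hence both zero. By (T3), $\iota(\tau_1)=\iota(\tau_2)=0$, and so $\tau_1=\tau_2=0$.
\end{proof}

\subsection{The adjoint representation}

\begin{lemd}\label{lem:fd}
Every equicontinuous subset $E$ of $\q$ spans a finite-dimensional space.
\end{lemd}

\begin{proof}
For some submultiplicative seminorm $p$, the functional $e$ and all elements $\eta$ of the span of $E$ extend continuously to $H_p$, where the Leibniz rule still holds. By (T2), there are $f_1,\dots,f_r\in\m$ such that each $h\in\m$ can be written as $\sum_jb_jf_j$ in $H_p$. Then $\eta(h)=\sum_je(b_j)\eta(f_j)$, so $\eta$ is determined by $r$ numbers.
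\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:pair}:}
Let $\eta\in\q$. By \eqref{eq:equi} and Lemma \ref{lem:fd}, the map $g\mapsto\Ad_g\eta$ is continuous and sends each compact set into a finite-dimensional subspace. With $g_t$ and $D_t$ as above, \eqref{eq:equi} also gives
\[
\frac{\Ad_{g_t}\eta-\eta}{t}=D_t\,\eta\,g_{-t}-\eta\,D_{-t}\longrightarrow[\iota(\tau),\eta]\qquad(t\to0).
\]
Thus the derivative of $g\mapsto\la\Ad_g\eta,h\ra$ along $\tilde\tau$ is $g\mapsto\la\Ad_g[\iota(\tau),\eta],h\ra$, and all these functions are smooth. So $\Ad$ is a smooth representation with the required differential. Together with Lemmas \ref{lem:Lie} and \ref{lem:smooth}, this shows that $(\q,L)$ is a generalized Lie pair.

The transpose of a morphism of tame Hopf algebras is weak* continuous, and preserves convolution, characters and tangent vectors at $e$. On the spectra it is a continuous, hence smooth, homomorphism. It respects $\Ad$, and it respects $\iota$ by \eqref{eq:iota}.\qed

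\section{Tame Hopf algebras associated to generalized Lie pairs}

\subsection{The coinduced algebra}
Let $(\q,L)$ be a generalized Lie pair, and view $\fl$ as a subalgebra of $\q$. We realize
\[
\CA(\q,L):=\Hom_{\RU(\fl)}(\RU(\q),\RC^\infty(L))
\]
as the space of functions $F:L\times\RU(\q)\to\C$ that are smooth in the first variable, linear in the second, and satisfy
\begin{equation}\label{eq:cov}
F(\,\cdot\,,\tau u)=\tilde\tau F(\,\cdot\,,u)\qquad(\tau\in\fl,\ u\in\RU(\q)).
\end{equation}
Its topology is defined by the seminorms $\sup_{g\in K}|F(g,u)|$, for $K\subset L$ compact and $u\in\RU(\q)$. In Sweedler's notation, its product is
\[
(F_1F_2)(g,u):=\sum F_1(g,u_{(1)})F_2(g,u_{(2)}).
\]

Choose a totally ordered basis $\{\xi_i\}_{i\in I}$ of a complement of $\fl$ in $\q$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials $\xi^{(\nu)}:=\prod_i\xi_i^{\nu_i}/\nu_i!$ form a basis of the left $\RU(\fl)$-module $\RU(\q)$. The coproduct of $\xi^{(\nu)}$ is $\sum_{\nu'+\nu''=\nu}\xi^{(\nu')}\otimes\xi^{(\nu'')}$. Hence
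\begin{equation}\label{eq:split}
\CA(\q,L)\to\RC^\infty(L)[[y_I]]=\CO(L^{(I)}),\qquad F\mapsto\sum_\nu F(\,\cdot\,,\xi^{(\nu)})\,y^\nu
\end{equation}
is an isomorphism of topological algebras. By Proposition \ref{prop:cat} (b), it follows that $\CA(\q,L)\pt\CA(\q,L)=\CA(\q\oplus\q,L\times L)$, and likewise for more factors.

\subsection{The Hopf structure}

\begin{prpd}\label{prop:A}
With the counit $F\mapsto F(e,1)$ and the maps
\begin{align*}
(\Delta F)(g,u;g',u')&:=F(gg',(\Ad_{g'}^{-1}u)\,u'),\\
(SF)(g,u)&:=F(g^{-1},\Ad_g\check u),
\end{align*}
where $u\mapsto\check u$ is the antipode of $\RU(\q)$, the algebra $\CA(\q,L)$ is a tame Hopf algebra. It is contravariantly functorial in $(\q,L)$, and its associated pair is naturally isomorphic to $(\q,L)$.
\end{prpd}

\begin{proof}
Since $\Ad$ is smooth, $\Delta F$ and $SF$ are smooth in the group variables. We check \eqref{eq:cov} for them. Put $w:=\Ad_{g'}^{-1}u$. The derivatives of $\Delta F$ along $\tilde\tau$ in $g$ and in $g'$ are respectively
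\begin{align*}
F(gg',(\Ad_{g'}^{-1}\tau)wu')&=(\Delta F)(g,\tau u;g',u'),\\
F(gg',\tau wu'-[\tau,w]u')&=(\Delta F)(g,u;g',\tau u').
\end{align*}
The derivative of $SF$ along $\tilde\tau$ is
\[
F(g^{-1},\Ad_g(-\tau\check u+[\tau,\check u]))=F(g^{-1},-\Ad_g(\check u\tau))=(SF)(g,\tau u).
\]
Both maps are continuous, because $\Ad_gu$ stays in a bounded subset of a finite-dimensional space when $g$ stays in a compact set.

The pairing $\la gu,F\ra:=F(g,u)$ embeds each $\pt$-power of $\CA(\q,L)$ in the algebraic dual of the corresponding tensor power of the cocommutative Hopf algebra $\C[L]\ltimes\RU(\q)$. All our structure maps are restrictions of the transposes of its structure maps. So the Hopf axioms hold, and functoriality is clear. Tameness follows from \eqref{eq:split} and Proposition \ref{prop:OM}.

The same pairing gives a natural algebra homomorphism $\C[L]\ltimes\RU(\q)\to\CA(\q,L)'$. By Proposition \ref{prop:OM} (b), it maps $L$ homeomorphically onto the spectrum. A tangent vector of $\RC^\infty(L)[[y_I]]$ at $e$ is determined by its restriction to $\RC^\infty(L)$, which is an element of $\fl$, and by its values on the $y_i$, almost all of which vanish by continuity. Hence $\q=\fl\oplus\bigoplus_i\C\xi_i$ is mapped bijectively onto the tangent space at $e$. These bijections preserve products, brackets and $\Ad$, since they come from an algebra homomorphism. They preserve $\iota$ by \eqref{eq:cov}.
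\end{proof}

\section{Reconstruction of tame Hopf algebras}

\subsection{The comparison map}
Let $H$ be a tame Hopf algebra with pair $(\q,L)$, and put $\CA:=\CA(\q,L)$. The inclusions of $L$ and $\q$ in $H'$ extend to an algebra homomorphism $\C[L]\ltimes\RU(\q)\to H'$, which we suppress from the notation. Define
\[
\Theta:H\to\CA,\qquad\Theta(h)(g,u):=\la gu,h\ra=(R_uh)^\wedge(g).
\]
This map is well defined by Lemma \ref{lem:smooth}, and continuous by \eqref{eq:equi}. It is an algebra homomorphism because $\q$ acts on $H$ by derivations. It preserves the counit, and it preserves the comultiplication because $gug'u'=gg'(\Ad_{g'}^{-1}u)u'$ in $H'$. Thus $\Theta$ is a morphism of Hopf $\pt$-algebras. It is natural in $H$.

\begin{prpd}\label{prop:recon}
The map $\Theta$ is an isomorphism of Hopf $\pt$-algebras.
\end{prpd}

The proof occupies the rest of this section. We show that $\Theta$ has dense image, and then that every Banach point of $H$ factors through $\Theta$.

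\subsection{Density of the image}
Let $H^\infty$ be the subalgebra of $H$ formed by all elements $\phi(x)$, where $x$ is a finite tuple of tempered elements and $\phi$ is smooth.

\begin{lemd}\label{lem:embed}
\noindent (a) Let $g\in L$, and let $\eta_1,\dots,\eta_k\in\q$ be linearly independent. Then the map $h\mapsto(\la g\eta_j,h\ra)_j$ sends the span of the tempered elements onto $\C^k$.

\noindent (b) For every compact $K\subset L$, there is a tuple $x$ of tempered elements such that $\wh x:L\to\R^N$ is a smooth embedding on an open neighborhood of $K$.
\end{lemd}

\begin{proof}
(a) Otherwise $g\eta$ kills all tempered elements for some nonzero $\eta\in\q$. Now $g\eta$ is the composite of $\eta$ with the topological automorphism $(g\otimes\id)\circ\Delta$ of $H$, which permutes the tempered elements. This contradicts (T3).

(b) Apply (a) to a basis of $\iota(\fl)$. For every $g\in L$, we obtain a tuple $x$ such that $\wh x$ is an immersion at $g$, and hence injective near $g$. By Lemma \ref{lem:bump}, the tempered elements separate the points of $L$. By compactness, one tuple $x$ gives an immersion along $K$. It separates all pairs of distinct points in an open neighborhood of the diagonal of $K\times K$. The remaining pairs form a compact set, so adding finitely many tempered elements makes $\wh x$ injective on $K$. A smooth map that is injective on $K$ and immersive along $K$ is an embedding near $K$.
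\end{proof}

The next lemma is a variant of Nachbin's approximation theorem \cite{N}, with formal variables.

\begin{lemd}\label{lem:dense}
The subalgebra $\Theta(H^\infty)$ is dense in $\CA$.
\end{lemd}

\begin{proof}
Identify $\CA$ with $\RC^\infty(L)[[y_I]]$ by \eqref{eq:split}. Fix a finite set $I_0\subset I$ and an integer $k\ge2$. Let $\mathcal Q$ be the quotient of the structure sheaf of $L^{(I)}$ that retains only the monomials of degree less than $k$ in the variables $y_i$, $i\in I_0$. It suffices to prove that, for all $F\in\CA$ and all compact $K\subset L$, there is $h\in H^\infty$ such that $\Theta(h)=F$ in $\mathcal Q$ near $K$.

We first treat the case $K=\{g\}$. Let $P$ be the image of $H^\infty$ in the stalk $\mathcal Q_g$, and let $\n$ be the nilpotent ideal of $\mathcal Q_g$ generated by the $y_i$. Then $\mathcal Q_g/\n$ is the local ring of germs of smooth functions at $g$. By Lemma \ref{lem:embed}, there is a tuple $x$ of tempered elements such that $\wh x$ is a coordinate system at $g$. The elements $\phi(x)$ show that $P+\n=\mathcal Q_g$. So the image of $P\cap\n$ in the free $\mathcal Q_g/\n$-module $\n/\n^2$ of finite rank is a submodule.

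Given $v\in\C^{I_0}$, Lemma \ref{lem:embed} (a) provides $h\in H^\infty$ such that $d\wh h$ vanishes at $g$ and $\la g\xi_i,h\ra=v_i$ for $i\in I_0$. Write $\wh h=\phi\circ\wh x$ near $g$. Then $d\phi$ vanishes at $\wh x(g)$. Since $g\xi_i\in\RT_g(H)$, Lemma \ref{lem:calc} (a) gives $\la g\xi_i,\phi(x)\ra=0$. Hence the image of $h-\phi(x)$ lies in $P\cap\n$, and its coefficient of $y_i$ has value $v_i$ at $g$. By Nakayama's lemma, $P\cap\n$ maps onto $\n/\n^2$. It follows that $\n^j\subset P+\n^{j+1}$ for all $j\geq0$, and so $P=\mathcal Q_g$.

For general $K$, choose $x$ such that $\wh x$ is an embedding on an open set $W\supset K$. If $\psi$ vanishes near $\wh x(g)$, then $\Theta(\psi(x))$ vanishes near $g$. Indeed, $\psi\psi'=0$ for some $\psi'$ with $\psi'(\wh x(g))=1$, and $\Theta(\psi'(x))$ is invertible near $g$. By the first case, there are finitely many open sets $\Omega_j\subset\R^N$ covering $\wh x(K)$, and elements $h_j\in H^\infty$, such that $\Theta(h_j)=F$ in $\mathcal Q$ on $W\cap\wh x^{-1}(\Omega_j)$. Choose $\psi_j\in\RC^\infty_c(\Omega_j)$ with $\sum_j\psi_j=1$ near $\wh x(K)$. Then $h:=\sum_j\psi_j(x)h_j$ has the required property.
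\end{proof}

\subsection{Nilpotent points}
A Banach point $\gamma$ of $H$ is called \textbf{nilpotent} if $\gamma(\m^{k+1})=0$ for some $k\geq0$.

\begin{lemd}\label{lem:nil}
\noindent (a) Every nilpotent Banach point has finite-dimensional image.

\noindent (b) Every $\lambda\in H'$ that vanishes on a power of $\m$ lies in the image of $\RU(\q)$.

\noindent (c) Every nilpotent Banach point $\gamma:H\to B$ equals $\gamma'\circ\Theta$ for some Banach point $\gamma':\CA\to B$.
\end{lemd}

\begin{proof}
(a) We may assume that $\gamma:H\to B$ has dense image and $B\ne0$. The closure $\n$ of $\gamma(\m)$ is a nilpotent ideal, and $B=\C\oplus\n$. By (T2), there is a finite-dimensional subspace $V\subset\n$ with $\gamma(\m)\subset BV\subset V+\n^2$. The sum of a closed subspace and a finite-dimensional one is closed. Hence $\n=V+\overline{\n^2}$, and then $\overline{\n^j}=V^j+\overline{\n^{j+1}}$ for all $j\ge1$. So $B$ is finite-dimensional.

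(b) Suppose that $\lambda(\m^{k+1})=0$. We use induction on $k$. If $k=0$, then $\lambda$ is a multiple of $e$. Let $k\ge1$. Choose $p$ such that $\lambda$ and $e$ extend to $H_p$, and let $B$ be the quotient of $H_p$ by the closure of the image of $\m^{k+1}$. By (a), $B=\C\oplus\n$ is a finite-dimensional quotient of $H$, and $\lambda$ factors through it. The symmetric form
\[
(h_1,\dots,h_k)\mapsto\lambda(h_1\cdots h_k)\qquad(h_1,\dots,h_k\in\m)
\]
factors through $\n/\n^2$, whose dual is a subspace of $\q$. By polarization, it is a linear combination of forms $\eta(h_1)\cdots\eta(h_k)$ with $\eta\in\q$. Since $\eta^k=e\circ R_\eta^k$ and $R_\eta$ is a derivation,
\[
\la\eta^k,h_1\cdots h_k\ra=k!\,\eta(h_1)\cdots\eta(h_k).
\]
Thus $\lambda-u$ vanishes on $\m^k$ for some $u\in\RU(\q)$, and the induction hypothesis applies.

(c) By (a) and (b), $\gamma(h)=\sum_j\la u_j,h\ra b_j$ for finitely many $u_j\in\RU(\q)$ and $b_j\in B$. The continuous linear map $\gamma'(F):=\sum_jF(e,u_j)b_j$ satisfies $\gamma'\circ\Theta=\gamma$. It is multiplicative by Lemma \ref{lem:dense}.
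\end{proof}

\begin{lemd}\label{lem:rad}
Let $\gamma:H\to B$ be a Banach point such that $\chi\circ\gamma=e$ for all $\chi\in\RX(B)$. Then $\gamma$ is nilpotent.
\end{lemd}

\begin{proof}
Let $E$ be the span of the tempered elements of $\m$. By assumption, $\gamma(\m)$ lies in the radical of $B$. So $\gamma(E)$ consists of nilpotent elements, by Lemma \ref{lem:calc} (c).

If $x$ is tempered, then so is $x-e(x)$, as $e(x)$ is real. A continuous functional on $\m$ that kills $E+\m^2$ therefore extends to an element of $\q$ that kills all tempered elements. By (T3) and the Hahn--Banach theorem, $E+\m^2$ is dense in $\m$.

Take $f_1,\dots,f_r$ and $p$ for $\gamma$ as in Lemma \ref{lem:div}. Choose $f_j'\in E$ and $w_j\in\m^2$ with $p(f_j-f_j'-w_j)<1$. Then
\[
\gamma(f_j-f_j'-w_j)=\sum_lb_{jl}\gamma(f_l)\quad\text{and}\quad\gamma(w_j)=\sum_lc_{jl}\gamma(f_l),
\]
where $\sum_l\|b_{jl}\|<1$ and the $c_{jl}$ lie in the radical. The matrix $1-(b_{jl})-(c_{jl})$ sends the column $(\gamma(f_j))_j$ to the column $(\gamma(f_j'))_j$. Its image under a character $\chi$ of $B$ is $1-(\chi(b_{jl}))$, which is invertible. So its determinant is invertible in $B$. Consequently, $\gamma(\m)B$ is generated by the finitely many nilpotent elements $\gamma(f_j')$, and it is a nilpotent ideal.
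\end{proof}

\subsection{Factorization of Banach points}

\begin{lemd}\label{lem:lift}
For every Banach point $\alpha:H\to B$, there is a Banach point $\beta:\CA\to B$ such that $\chi\circ\beta\circ\Theta=\chi\circ\alpha$ for all $\chi\in\RX(B)$.
\end{lemd}

\begin{proof}
The set $K:=\{\chi\circ\alpha:\chi\in\RX(B)\}$ is compact in $L$. By Lemma \ref{lem:embed} (b), there is a tuple $x$ of tempered elements such that $\wh x$ embeds an open set $W\supset K$ in $\R^N$. A tubular neighborhood $\Omega$ of $\wh x(W)$ gives a smooth map $r:\Omega\to W$ with $r\circ\wh x|_W=\id_W$. Choose $\rho\in\RC^\infty_c(\Omega)$ equal to $1$ near $\wh x(K)$. For $F\in\CA$, define
\[
\phi_F:=\rho\cdot F(r(\,\cdot\,),1)\in\RC^\infty(\R^N)\quad\text{and}\quad\beta(F):=\phi_F(\alpha(x)).
\]
The map $\beta$ is linear and continuous. The functions $\phi_1-1$ and $\phi_{F_1F_2}-\phi_{F_1}\phi_{F_2}$ vanish near $\wh x(K)$, so $\beta$ is a homomorphism by Lemma \ref{lem:calc} (b). For $g=\chi\circ\alpha$, we have $\chi(\beta(F))=\phi_F(\wh x(g))=F(g,1)$. Taking $F=\Theta(h)$ proves the lemma.
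\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:recon}:}
For a fixed $B$, the Banach points $H\to B$ form a group. The product $\alpha_1*\alpha_2$ is $(\alpha_1\otimes\alpha_2)\circ\Delta$ followed by the multiplication of $B$, and the inverse of $\alpha$ is $\alpha\circ S$. The same holds for $\CA$. Composition with $\Theta$, or with a character of $B$, is a group homomorphism.

Let $\alpha:H\to B$ be a Banach point, and take $\beta$ as in Lemma \ref{lem:lift}. Then $\gamma:=(\beta\circ\Theta)^{-1}*\alpha$ satisfies $\chi\circ\gamma=e$ for all $\chi\in\RX(B)$. By Lemmas \ref{lem:rad} and \ref{lem:nil} (c), $\gamma=\gamma'\circ\Theta$ for some Banach point $\gamma'$ of $\CA$. Hence
\[
\alpha=(\beta\circ\Theta)*(\gamma'\circ\Theta)=(\beta*\gamma')\circ\Theta.
\]
Apply this to the canonical maps $H\to H_p$. We find that every continuous submultiplicative seminorm on $H$ is the pullback of a continuous seminorm on $\CA$. So $\Theta$ is a topological embedding. Its image is closed because $H$ is complete, and dense by Lemma \ref{lem:dense}.\qed

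\section{Proof of Theorem \ref{thm:main}}

\subsection{The equivalences}
By Propositions \ref{prop:pair}, \ref{prop:A} and \ref{prop:recon}, the functors
\[
H\mapsto(\RT_e(H),\RX(H))\quad\text{and}\quad(\q,L)\mapsto\CA(\q,L)
\]
are quasi-inverse. So the categories (1) and (3) are equivalent.

Let $\mathcal H$ be the category of Hopf $\pt$-algebras whose underlying topological algebra is isomorphic to $\CO(M)$ for some generalized formal manifold $M$. By Proposition \ref{prop:cat} (a) and (b), the functor $G\mapsto\CO(G)$ is an equivalence from (4) to the opposite of $\mathcal H$. Every object of $\mathcal H$ is tame by Proposition \ref{prop:OM}. Every tame Hopf algebra lies in $\mathcal H$ by Proposition \ref{prop:recon} and \eqref{eq:split}. So (3) and (4) are equivalent.

By reflexivity and Proposition \ref{prop:cat} (c), strong duality is an anti-equivalence between the spaces $\CO(M)$ and the spaces $\CO(M)'$, with continuous linear maps as morphisms, and it carries $\pt$ to $\ind$. As the Hopf axioms are self-dual, (2) is equivalent to the opposite of $\mathcal H$. This proves (a).

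Assertion (b) follows from Proposition \ref{prop:recon}, \eqref{eq:split} and Proposition \ref{prop:cat} (a). For (c), if $\q$ is finite-dimensional, then $I$ is finite and $G$ is a formal Lie group. If $G$ is a formal Lie group, then $\m$ is finitely generated by Proposition \ref{prop:OM} (d). If $\m$ has $r$ generators, then $\dim\q\le r$, since a tangent vector at $e$ is determined by its values on them.\qed

\subsection{The corollaries}\
\smallskip

\noindent\textbf{Proof of Corollary \ref{cor:char}:}
The conditions are necessary by Proposition \ref{prop:OM}. Conversely, they imply that $H$ is tame and $\m$ is finitely generated, so Theorem \ref{thm:main} (c) applies. For the last assertion, the continuous characters of $\RC^\infty(L)[[y_I]]$ separate its elements exactly when $I$ is empty, and $\CA(\fl,L)=\RC^\infty(L)$ as Hopf $\pt$-algebras.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:cartier}:}
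Commutativity, barrelledness and local m-convexity pass to quotients. The spectrum of $H$ is a closed subset of $M$, which gives (T1). The images of tempered elements of $\CO(M)$ are tempered and span a dense subspace, which gives (T3). Finally, $\m$ is the image of $\m_b$ for some $b\in M$. By Proposition \ref{prop:OM} (d), (T2) holds, and $\m$ is finitely generated when $M$ is a formal manifold. Now apply Theorem \ref{thm:main}.\qed

\appendix
\section{Independence of the conditions}

For each of the five conditions in Definition \ref{def:tame}, we give a commutative Hopf $\pt$-algebra that violates it and satisfies the other four. By Proposition \ref{prop:OM}, none of these algebras has the form $\CO(G)$.

\begin{exampled}[Condition (T3)]
The entire functions on the additive group $\C$ form a locally m-convex Fr\'echet Hopf algebra with spectrum $\C$, and $\m$ is generated by the coordinate. Tempered elements are real-valued and hence constant, so (T3) fails.
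\end{exampled}

\begin{exampled}[Condition (T2)]
The convolution algebra $\ell^1(\Z)$, with $\Delta\delta_k=\delta_k\otimes\delta_k$, is a Banach Hopf algebra whose spectrum is a circle. For $\eta\in\RT_e(\ell^1(\Z))$, the sequence $\eta(\delta_k)=k\eta(\delta_1)$ is bounded, so $\eta=0$. Thus (T3) holds. Condition (T2) fails, since otherwise Proposition \ref{prop:pair} would give a nonzero tangent vector.
\end{exampled}

\begin{exampled}[Local m-convexity]
Let $H$ be the algebra of polynomially bounded functions on $\Z$, viewed as the strong dual of the nuclear Fr\'echet Hopf algebra $\RC^\infty(\R/\Z)$. It is a barrelled Hopf $\pt$-algebra by \cite[Proposition 50.7]{Tr}. Finitely supported functions are dense, so the spectrum is the discrete group $\Z$. The ideal $\m$ is generated by an idempotent. Hence (T2) holds, and $\RT_e(H)=0$, so (T3) is vacuous. If $H$ were locally m-convex, then Proposition \ref{prop:recon} would show that every function on $\Z$ is polynomially bounded.
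\end{exampled}

The last two examples share a construction. For a compact set $K\subset\R$, let $J_K\subset\RC^\infty(\R)$ be the ideal of functions that are flat on $K$. It is the closure of the ideal of functions vanishing near $K$. Put $\mathcal E(K):=\RC^\infty(\R)/J_K$. Let $\mathcal K$ be a directed family of symmetric compact sets containing $0$, which is stable under $K\mapsto K+K$, and define the locally m-convex algebra
\[
H_{\mathcal K}:=\varprojlim_{K\in\mathcal K}\mathcal E(K).
\]
If $\phi$ vanishes near $K+K$, then $\rho(s)\rho(t)\phi(s+t)=0$ for some $\rho$ equal to $1$ near $K$. So the comultiplication of $\RC^\infty(\R)$ induces continuous maps $\mathcal E(K+K)\to\mathcal E(K)\pt\mathcal E(K)$, and $H_{\mathcal K}$ is a Hopf $\pt$-algebra. The continuous operator $\phi\mapsto(\phi-\phi(0))/t$ preserves each $J_K$. Hence $\m$ is generated by the tempered element $t$, and (T2) and (T3) hold. The spectrum is the set $\bigcup_{K\in\mathcal K}K$. Its topology is at least as fine as the usual one, and agrees with it on each $K\in\mathcal K$.

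\begin{exampled}[Condition (T1)]
Let $\mathcal K$ consist of the $k$-fold sums ($k\geq1$) of the set $\{0,\pm1,\pm\frac12,\pm\frac13,\dots\}$. Then $H_{\mathcal K}$ is a Fr\'echet algebra. Its spectrum is countable, homogeneous and not discrete. By Baire's theorem, it is not locally compact.
\end{exampled}

\begin{exampled}[Barrelledness]
Let $\mathcal K$ consist of all countable symmetric compact sets containing $0$. Each $\wh h$ is continuous along every convergent sequence of real numbers, so the spectrum is $\R$ with its usual topology. An equicontinuous set of characters lies in a single member of $\mathcal K$. Thus the compact set $[0,1]$ is not equicontinuous, and $H_{\mathcal K}$ is not barrelled.
\end{exampled}

\end{document}
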